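# Optimal exponents for product set growth in mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr proved that finite symmetric subsets $U$ of a mapping class group satisfy $|U^n|\ge(\alpha|U|)^{\beta n}$, unless $\langle U\rangle$ has a finite-index subgroup with infinite centre. We remove the symmetry hypothesis and determine the size of the optimal exponent. For a surface of complexity $\xi$ it has order $\xi^{-2}$, and in a finite-index subgroup it is exactly $1/(\xi+1)$. The main tool is a nearly linear inverse theorem: if $|AB|\le K|B|$, then $A$ is covered by $K^{1+o(1)}$ cosets of an abelian subgroup.

## 1. Introduction

Say that a group *satisfies* $(*)$ if none of its finite-index subgroups has infinite centre. For a group $H$, let $\beta(H)$ be the supremum of those $\beta\ge0$ for which there is $\alpha>0$ such that
$$|U^n|\ge(\alpha|U|)^{\beta n}\qquad\text{for all }n\ge1 \tag{1}$$
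whenever $U\subset H$ is finite and nonempty and $\langle U\rangle$ satisfies $(*)$. The condition is necessary: a finitely generated group failing $(*)$ has generating sets violating (1) for any given $\alpha,\beta>0$ [Ke].

### Previous results

- Safin [Sa], sharpening Razborov [Ra], obtained the optimal exponent $1/2$ in free groups. Delzant and Steenbock [DS] extended this to hyperbolic groups.
- Kerr [Ke] proved (1) for **symmetric** subsets of groups that virtually embed in a mapping class group. The exponent is not explicit. The proof loses, among other factors, the index of a pure subgroup.
- Wan and Yang [WY] obtained a partial result for non-symmetric sets that generate the mapping class group as a semigroup. They record the removal of symmetry from Kerr's theorem as an open question.
- Fioravanti and Kerr [FK] removed symmetry for right-angled Artin groups and many other graph products, with an exponent depending on the defining graph. Their results cover mapping class groups only for symmetric sets.

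### New results

Let $S$ be a finite disjoint union of connected orientable surfaces $S_i$ without boundary. Here $S_i$ has genus $g_i$ and $p_i$ punctures, and $3g_i-3+p_i\ge1$. Put
$$G=\operatorname{Mod}(S)=\prod_i\operatorname{Mod}(S_i),\qquad \xi=\sum_i(3g_i-3+p_i).$$
Let $G_0$ be the finite-index subgroup specified in (F7) below. Logarithms are to base 2. The positive constants $c,C$ and the constants in $O(\cdot)$ depend only on $S$.

**Theorem A.**

1. If $H$ virtually embeds in the mapping class group of an orientable surface of finite type, possibly with boundary, then $\beta(H)>0$.
2. If $S$ is connected, then $\dfrac1{(\xi+1)^2}\le\beta(\operatorname{Mod}(S))\le\dfrac{110}{(\xi+1)^2}$.
3. $\beta(G_0)=\dfrac1{\xi+1}$.
4. Every right-angled Artin group $H$ of dimension $d$ has $\beta(H)\ge\dfrac1{d+1}$, with equality for $H=(F_2)^d$.

Part 1 answers the question in [WY]. To my knowledge, parts 2–4 are new even for symmetric sets, outside the hyperbolic cases $\xi=1$ and $d=1$. The upper bounds are witnessed by symmetric sets. We do not decide whether the suprema are attained.

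The lower bounds come from the next two theorems.

**Theorem B.** Let $B\subset G$ be finite and nonempty, and let $K\ge2$. There is a free abelian subgroup $Z\le G$ such that every finite $A\subset G$ with $|AB|\le K|B|$ meets at most $CK(\log K)^C$ left cosets of $Z$.

For comparison, the general structure theorem for $K$-approximate groups [BGT] gives an ineffective number of cosets, and polynomial bounds are known in linear groups (see [EMPS]).

**Theorem C.** Let $U\subset G$ be finite with $1\in U$, and suppose that $\Gamma=\langle U\rangle$ satisfies $(*)$. Let $d$ be the largest rank of a free abelian subgroup of $\Gamma$, so that $d\le\xi$ by [BLM]. Let $B\subset G$ be finite and nonempty.

1. We have $\displaystyle |U^{\xi+1}B|\ge \frac{c\,|U|^{1/(d+1)}}{\log^C(2|U|)}\,|B|$.
2. If $\Gamma\le G_0$, then for every finite nonempty $A\subset\Gamma$ there is $g\in U^d$ with $\displaystyle |AgB|\ge\frac{c\,|A||B|}{\log^C(2|A|)}$.

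### Method

Earlier proofs construct a short loxodromic word, whose length then enters the exponent. We instead show that, for many pairs $(u,x)\in A\times B$, the product $ux$ almost determines the image under $u$ of some curve or pseudo-Anosov axis. Cutting the surface and repeating recovers $u$ modulo an abelian group. The geometric constants affect only $c$ and $C$.

The separation of periodic from aperiodic behaviour goes back to [Ra, Sa, DS]. Our counting is a coarse form of the heavy path decomposition of a tree [ST].

## 2. Curve graphs and axes

### 2.1 Standard facts

A *domain* is an isotopy class of essential connected subsurfaces other than a pair of pants. Annuli and components of $S$ are allowed. Two distinct domains are disjoint, nested, or overlapping. The annulus about a boundary curve of $Y$ counts as disjoint from $Y$.

Let $\mathcal C(Y)$ be the curve graph of $Y$. For non-annular $Y$, the group $\operatorname{Mod}(Y)$ is defined by treating boundary components as punctures.

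Fix a complete marking $\mathfrak m$. For $g\in G$, let $\pi_Y(g)$ be the subsurface projection of $g\mathfrak m$. Put $d_Y(g,h)=\operatorname{diam}(\pi_Y(g)\cup\pi_Y(h))$, so that $d_{uY}(ug,uh)=d_Y(g,h)$. We use the same notation for multicurves cutting $Y$ and for vertices of $\mathcal C(Y)$. We abbreviate $d_Y(\partial V,\cdot)$ to $d_Y(V,\cdot)$.

There are positive integers $\delta$ and $M\ge10\delta$ such that all projections have diameter at most $M$ and the following hold. Facts (F4)–(F6) are used only for connected $S$.

**(F1)** [MM1, MM2, Bo] Each $\mathcal C(Y)$ is $\delta$-hyperbolic, in both the slim triangle and the Gromov product sense. For non-annular $Y$, the action of $\operatorname{Mod}(Y)$ is acylindrical. Its loxodromic elements are the pseudo-Anosovs. Their stable translation lengths are bounded below, and their pairs of boundary fixed points have virtually cyclic stabilisers. An annular curve graph is $(1,O(1))$-quasi-isometric to $\mathbb Z$, and the Dehn twist has translation length 1.

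**(F2)** [Be] If $Y,V$ overlap, then $\min\{d_Y(V,g),d_V(Y,g)\}\le M$. Here $g$ is an element of $G$ or a multicurve cutting both domains.

**(F3)** [MM2] If $Y\subsetneq V$ and $d_Y(g,h)>M$, then every geodesic in $\mathcal C(V)$ from $\pi_V(g)$ to $\pi_V(h)$ passes within $M$ of $\partial Y$. Each of $g,h$ may be an element of $G$ or a curve in $V$ cutting $Y$.

**(F4)** [BKMM, Theorem 4.3] Call a family of vertices $b_Y\in\mathcal C(Y)$ *$\kappa$-consistent* if:

- for overlapping $Y,V$, either $d_Y(b_Y,V)\le\kappa$ or $d_V(b_V,Y)\le\kappa$;
- for $Y\subsetneq V$, either $d_V(b_V,Y)\le\kappa$ or $d_Y(b_Y,b_V)\le\kappa$.

For such a family there is $b\in G$ with $d_Y(b,b_Y)\le\kappa'$ for all $Y$, where $\kappa'$ depends only on $\kappa$ and $S$.

**(F5)** [MM2] For each $D$, only finitely many $g\in G$ satisfy $d_Y(1,g)\le D$ for all $Y$. In a fixed Cayley graph, any two elements are joined by a path whose projection to each $\mathcal C(Y)$ stays within $M$ of any geodesic between the projections of its endpoints.

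**(F6)** [Wa] For each $D$, any sufficiently large set of curves contains four curves that cut a common domain $X$ and are pairwise more than $D$ apart in $\mathcal C(X)$. The required size depends only on $D$ and $S$.

**(F7)** There is a finite-index subgroup $G_0\le G$ such that every $g\in G_0$ has two properties. For every domain $Y$, the domains $gY$ and $Y$ are equal or overlap [BBF, Proposition 5.8]. Every curve fixed by a nonzero power of $g$ is fixed by $g$ [Iv].

### 2.2 Axes

An *axis* is one of the following:

- a curve, whose *support* is its annulus;
- the pair of fixed points in $\partial\mathcal C(Y)$ of a pseudo-Anosov element of $\operatorname{Mod}(Y)$, whose *support* is $Y$.

Axes are *disjoint* if their supports are distinct and disjoint. A *system* is a set of pairwise disjoint axes, so it has at most $\xi$ members. A system is *complete* if every component of the complement of its curves is either a pair of pants or the support of one of its axes.

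The first lemma is a version of the usual commutator argument for acylindrical actions.

**Lemma 2.1.** There is an integer $Q=Q(S)$ with the following property. Let $Y$ be non-annular, and let $p,q\in\mathcal C(Y)$ be at distance $\ell\ge Q$. Then the set
$$R(p,q)=\{g\in\operatorname{Mod}(Y): d_Y(p,gp)\le\ell/Q,\ d_Y(q,gq)\le\ell/Q\}$$
either has at most $Q$ elements or fixes an axis with support $Y$.

*Proof.* Let $w:[0,\ell]\to\mathcal C(Y)$ be a geodesic from $p$ to $q$. Call $g$ *short* if it moves both $p$ and $q$ by at most $\ell/100$. For large $\ell$, thinness of quadrilaterals gives each short $g$ a shift $\operatorname{sh}(g)\in[-\ell/100,\ell/100]$ with
$$d_Y\big(gw(t),w(t+\operatorname{sh}(g))\big)=O(\delta)\qquad(\ell/4\le t\le3\ell/4).$$
If $g,h,gh$ are short, then $\operatorname{sh}(gh)=\operatorname{sh}(g)+\operatorname{sh}(h)+O(\delta)$.

Let $r$ be a large multiple of $\delta$. By acylindricity there is $N$ such that, for large $\ell$, at most $N$ short elements have $|\operatorname{sh}|\le r$. Take $Q\ge200(N+1)$ so large that these statements hold for $\ell\ge Q$. Then products of at most $2N+2$ elements of the symmetric set $R(p,q)$ are short.

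If $|R(p,q)|>Q$, some $h\in R(p,q)$ has $|\operatorname{sh}(h)|>r$. At the midpoint $m$ of $w$ we have $d_Y(m,h^2m)>d_Y(m,hm)+10\delta$, so $h$ is loxodromic. For $g\in R(p,q)$, the commutators $[g,h^k]$ with $0\le k\le N$ are short and have shift $O(\delta)$, uniformly in $k$. So two of them coincide. Hence $g$ commutes with a nonzero power of $h$ and fixes its axis. ∎

**Lemma 2.2.** One can assign to each axis $a$ an element $\varphi_a\in G$ fixing $a$ and a function $h_a:G\to\mathbb Z$ with the following properties. For a system $\mathbf a$, write $Z(\mathbf a)=\langle\varphi_a:a\in\mathbf a\rangle$.

(a) $g\varphi_ag^{-1}=\varphi_{ga}^{\pm1}$ for all $g\in G$.

(b) $Z(\mathbf a)$ is free abelian on the $\varphi_a$. If $g=\prod_{a\in\mathbf a}\varphi_a^{k_a(g)}$, then
$$h_a(gx)=h_a(x)+k_a(g)+O(1)\qquad(a\in\mathbf a,\ x\in G).$$

(c) If $\mathbf a$ is complete, then $Z(\mathbf a)$ has index $O(1)$ in the subgroup fixing each member of $\mathbf a$.

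(d) If $a\ne b$ are not disjoint, then $G$ is covered by $O(1)$ sets, each a level set of $h_a$ or of $h_b$.

(e) If $g\in Z(\mathbf a)\cap Z(\mathbf b)$, $a\in\mathbf a$ and $k_a(g)\ne0$, then $a\in\mathbf b$.

*Proof.* For a curve $\gamma$, let $\varphi_\gamma$ be the Dehn twist $T_\gamma$.

Let $a$ have non-annular support $Y$. The subgroup of $\operatorname{Mod}(Y)$ fixing both points of $a$ has the form $F\rtimes\langle f\rangle$, with $F$ finite of bounded order. Fix a sufficiently divisible $k=k(S)$. Then $f^k$ is independent of the choice of $f$, up to inversion. It also fixes every puncture of $Y$ and every prong of its invariant foliations at these punctures.

Extend $f^k$ to a mapping class supported in $Y$. The extension is unique up to twists about the curves $\gamma$ of $\partial Y$. It fixes a point on each boundary circle of the compactified annular cover of such a $\gamma$: on a side facing $Y$ a prong provides the point, and on any other side the extension is the identity. Its translation number on $\mathcal C(\gamma)$ is therefore an integer. Let $\varphi_a$ be the unique extension for which all these translation numbers vanish. The construction is canonical up to inversion, which gives (a).

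For any axis $a$ with support $Y$, choose a $(1,O(1))$-quasigeodesic line $\ell_a$ in $\mathcal C(Y)$ from the repelling to the attracting point of $\varphi_a$. Let $\rho_a(x)$ be the parameter of a point of $\ell_a$ nearest to $\pi_Y(x)$. Let $\tau_a$ be the stable translation length of $\varphi_a$, and put $h_a=\lfloor\rho_a/\tau_a\rfloor$.

(b) Elements attached to disjoint axes commute. Let $b\neq a$ belong to $\mathbf a$. If $a$ is not a curve, then $\varphi_b$ acts trivially on $\mathcal C(Y)$. If $a$ is a curve, then $\varphi_b$ has translation number zero on $\mathcal C(a)$, either by construction or because it fixes a curve crossing $a$. So $g$ fixes both ends of $\ell_a$ and has signed translation length $k_a(g)\tau_a$. It therefore changes $\rho_a$ by $k_a(g)\tau_a+O(1)$. This proves the formula, and the formula implies independence.

(c) A subgroup of bounded index preserves each complementary component and each side of each curve. Restriction maps it to the product of the stabilisers of the non-annular axes. The kernel is generated by the twists about the curves of $\mathbf a$ [FM, Proposition 3.20]. Each $\langle f^k\rangle$ has bounded index in the corresponding stabiliser.

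(d) Let $Y_a,Y_b$ be the supports. If they overlap, use (F2). Otherwise we may assume either that $Y_a\subsetneq Y_b$, or that $Y_a=Y_b$ and $\tau_a\le\tau_b$. Put $P=\partial Y_a$ in the first case and $P=\ell_a$ in the second.

The projection of $P$ to $\ell_b$ lies in an interval $J$ of length $O(\tau_b)$. This is clear in the first case. In the second case, a longer projection would force the two lines to fellow-travel along a segment $[p,q]$ so long that $R(p,q)$ contains $\varphi_a^j$ and $\varphi_b^j$ for $0\le j\le Q$. Lemma 2.1 would then give $a=b$.

Enlarge $J$ by a large constant. If $\rho_b(x)$ and $\rho_b(x')$ lie on the same side of $J$, then geodesics between $\pi_{Y_b}(x)$ and $\pi_{Y_b}(x')$ stay far from $P$. Hence $\rho_a(x)-\rho_a(x')=O(1)$, by (F3) in the first case and by hyperbolicity in the second. So $h_a$ takes $O(1)$ values outside $\rho_b^{-1}(J)$, while $h_b$ takes $O(1)$ values on $\rho_b^{-1}(J)$.

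(e) Suppose $a\notin\mathbf b$. Let $\mathbf b'$ consist of the members of $\mathbf b$ with nonzero exponent in $g$. By (b), $|h_a(g^n)|\to\infty$, and $|h_b(g^n)|\to\infty$ for each $b\in\mathbf b'$. By (d), $\mathbf b'\cup\{a\}$ is a system. Applying (b) to this system shows that $h_a(g^n)$ is bounded, a contradiction. ∎

## 3. Recovering one axis from a product

In this section $S$ is connected.

**Proposition 3.1.** There are $\lambda_0$ and $C$ such that the following holds for $\lambda\ge\lambda_0$. Let $\sigma,\nu$ be finitely supported probability measures on $G$, with $|\operatorname{supp}\sigma|\le2^\lambda$. Then there exist

- sets $A\subset\operatorname{supp}\sigma$ and $B\subset\operatorname{supp}\nu$ with $\sigma(A),\nu(B)\ge\lambda^{-C}$,
- sets $B_u\subset B$ for $u\in A$, with $\nu(B\setminus B_u)\le\nu(B)/\lambda$,
- an axis $a$ that is a curve or has support $S$,

such that for every $y\in G$,
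$$|\{ua: u\in A,\ y\in uB_u\}|\le\lambda^C.$$

To *restrict* means to condition $\sigma$ or $\nu$ on a set of measure at least $\lambda^{-O(1)}$. We may do this $O(1)$ times. During the proof, $A$ and $B$ denote the supports of the current measures.

Fix a curve $o$ of the marking. In $\mathcal C(S)$ we write $g$ for the vertex $go$, and $(\cdot,\cdot)_p$ for the Gromov product. Put $\eta=1/(3\lambda)$ and $e=25M$. Let $L$ be a sufficiently large integer multiple of $Qe$, depending only on $S$.

- A proper domain $Y$ is *active* if $\nu\{x:d_Y(u^{-1},x)<20M\}\le\eta$ for every $u\in A$.
- A *gate* is a pair of curves $p,q$ with $d_S(p,q)\ge L$ such that $(u^{-1},q)_p\le10M$ and $(p,x)_q\le10M$ for all $u\in A$ and $x\in B$.

Thus a gate is a long segment that all geodesics from $A^{-1}$ to $B$ follow.

**Lemma 3.2.** After restricting, either the conclusion of Proposition 3.1 holds, or there is an active domain, or there is a gate.

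*Proof.* If $\sigma$ has an atom of mass at least $1/\lambda$, restrict to that atom, and the conclusion is trivial. Assume that there is no such atom and that no domain is active.

For each proper $Y$ there is then a vertex $b_Y$ such that $\{x:d_Y(b_Y,x)<20M\}$ has measure greater than $\eta$. Suppose that $\{x:d_Y(b_Y,x)\ge60M\}$ has measure at least $1/10$. Every $u^{-1}$ is at $d_Y$-distance at least $20M$ from the whole of one of these two sets. So we can restrict to make $Y$ active. We may therefore assume that
$$\nu\{x:d_Y(b_Y,x)<60M\}>9/10\qquad\text{for every proper }Y. \tag{2}$$

Choose a curve $b_S$ minimising $\int d_S(b_S,xo)\,d\nu(x)$. We claim that
$$\nu\{x:(w,x)_{b_S}\le8\delta\}\ge1/3\qquad\text{for every curve }w. \tag{3}$$
This is trivial if $d_S(b_S,w)\le8\delta$. Otherwise take $w'\in[b_S,w]$ at distance $8\delta$ from $b_S$. Minimality gives $\int(w',x)_{b_S}\,d\nu\le4\delta$. So $(w',x)_{b_S}\le6\delta$ with probability at least $1/3$. For those $x$, hyperbolicity gives $(w,x)_{b_S}\le7\delta$.

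The family $(b_Y)$ is $O(1)$-consistent. For two proper domains, choose $x$ in both sets (2) and apply (F2) or (F3). For a pair $Y\subsetneq S$, take a curve $w$ of $\partial Y$, and choose $x$ in both the set (2) and the set (3). If $w$ is far from $b_S$, then it is far from $[b_S,x]$. So $d_Y(b_S,x)\le M$ by (F3), and $d_Y(b_S,b_Y)\le61M$.

By (F4), there is $b\in G$ with $d_Y(b,b_Y)\le\kappa'=O(1)$ for all $Y$. Fix a constant $D$ much larger than $\kappa'+L$. By (F5), there is a constant $r$ such that each $w\in G$ at word distance $r$ from $b$ has $d_Y(b,w)>D$ for some $Y$.

The atoms of $\sigma$ are small, so with probability at least $1/2$ the element $u^{-1}$ lies outside the ball of radius $r$ about $b$. Restrict so that the paths of (F5) from $b$ to the elements $u^{-1}$ all pass through the same $w$ on the sphere of radius $r$. Choose $Y$ with $d_Y(b,w)>D$.

If $Y$ is proper, then $d_Y(b_Y,u^{-1})\ge80M$ for all $u\in A$. Restricting $\nu$ to the set (2) makes $Y$ active.

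If $Y=S$, then $wo$ lies within $3M$ of every geodesic $[b_S,u^{-1}]$, by thinness of triangles. Restricting $\nu$ to the set (3) for $wo$ makes $(wo,b_S)$ a gate. ∎

In each of the next two proofs we put
$$\mu=\frac1{|A|}\sum_{u\in A}u_*\nu$$
at the outset, and keep $\mu$ unchanged under later restrictions. For the initial measures, $\mu(uE)\ge2^{-\lambda}\nu(E)$ whenever $u\in A$.

**Lemma 3.3.** Suppose that $Y$ is active. After restricting, either the conclusion of Proposition 3.1 holds, or there is a gate, or there is an active domain properly containing a translate of $Y$.

*Proof.* Restrict $\sigma$ to a left coset of $G_0$. Distinct members of $\mathcal Y=\{uY:u\in A\}$ now overlap. For $V\in\mathcal Y$, define its *shadow* and *mass* by
$$\operatorname{Sh}(V)=\{y\in G:d_V(1,y)\ge10M\},\qquad m(V)=\mu(\operatorname{Sh}(V)).$$
Since $Y$ is active, $m(V)\ge2^{-\lambda-1}$.

*Step 1: the order.* We use the usual order on overlapping domains (compare [MM2, BKMM]). If $V\ne W$ have intersecting shadows, write $V<W$ when $d_W(1,V)\le M$. By (F2), either $V<W$ or $W<V$. If $V<W$, then
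$$d_V(W,y)\le M\ \text{ for all }y\in\operatorname{Sh}(W),\qquad d_V(1,W)\ge9M. \tag{4}$$
The first inequality follows from (F2), and the second follows by taking $y$ in both shadows. In particular, $V<W$ excludes $W<V$.

A cycle $V<W<X<V$ would give $d_V(W,X)\ge8M$ and $d_W(V,X)\ge8M$, contrary to (F2). So any family with pairwise intersecting shadows is totally ordered.

*Step 2: good pairs.* Let $N=N(S)$ be a large integer, chosen in Step 4. Call $(V,y)$ *good* if $d_V(1,y)\ge20M$ and at most $N$ domains $W\in\mathcal Y$ satisfy
$$y\in\operatorname{Sh}(W),\qquad V<W,\qquad m(W)>m(V)/2. \tag{5}$$
For fixed $y$, the domains $V$ with $(V,y)$ good are totally ordered. At most $N+1$ of them have mass in any one interval $(2^{-k-1},2^{-k}]$. So there are $O(\lambda)$ of them.

Put $B_u=\{x\in B:(uY,ux)\text{ is good}\}$. If $\nu(B\setminus B_u)\le3\eta$ for all $u$, then the proposition holds with $a$ a curve of $\partial Y$.

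*Step 3: common large projections.* Otherwise there is $u_0\in A$ such that, with $V=u_0Y$, the set
$$B'=\{x\in B:d_V(1,u_0x)\ge20M\text{ and }(V,u_0x)\text{ is not good}\}$$
has measure greater than $2\eta$. Let $\mathcal W$ be the set of $W$ that satisfy (5) for some $y\in u_0B'$.

By (4), the shadow of each $W\in\mathcal W$ is contained in $\operatorname{Sh}(V)$. Each carries more than half of its mass. So these shadows intersect pairwise, and $\mathcal W$ is totally ordered. Let $W_1,\dots,W_N$ be its first $N$ members.

Every $y\in u_0B'$ lies in the shadow of a member of $\mathcal W$ later than all of these. So (4) gives $d_{W_i}(1,y)\ge8M$, and hence $d_{W_i}(V,y)\ge7M$. Put $Y_i=u_0^{-1}W_i$. For all $x\in B'$ we obtain
$$d_{Y_i}(Y,x)\ge7M,\qquad\text{and so}\qquad d_Y(Y_i,x)\le M.$$

Now let $u\in A$ be arbitrary. Since $\nu(B')>\eta$, some $x\in B'$ has $d_Y(u^{-1},x)\ge20M$. Hence $d_Y(u^{-1},Y_i)>M$, and $d_{Y_i}(u^{-1},Y)\le M$ by (F2). Therefore
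$$d_{Y_i}(u^{-1},x)\ge6M\qquad(u\in A,\ x\in B',\ 1\le i\le N). \tag{6}$$
Restrict $\nu$ to $B'$.

*Step 4: passing to a larger domain.* A domain is determined by its boundary up to $O(1)$ choices. So, for $N$ large, (F6) gives a domain $X$ and four of the $Y_i$ with boundary curves pairwise more than $2L$ apart in $\mathcal C(X)$. Each of the four overlaps $X$ or is properly nested in $X$.

Fix one pair $(u,x)$. By (6) and (F2), if $Y_i$ overlaps $X$, then $\partial Y_i$ is within $M$ of $u^{-1}$ or of $x$ in $\mathcal C(X)$. So at most two of the four overlap $X$, and at least two are nested in $X$. These two have boundary curves $p,q$ with $d_X(p,q)\ge L$.

By (6) and (F3), for all $u\in A$ and $x\in B$, every geodesic from $\pi_X(u^{-1})$ to $\pi_X(x)$ passes within $2M$ of both $p$ and $q$. If $X$ is proper, it is therefore active.

Suppose $X=S$. The order in which the geodesic passes $p$ and $q$ is determined by which of them is nearer to $u^{-1}$. It is also determined by which is nearer to $x$. So it is the same for all pairs $(u,x)$, and $(p,q)$ or $(q,p)$ is a gate. ∎

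**Lemma 3.4.** If there is a gate, then the conclusion of Proposition 3.1 holds.

*Proof.* Let $(p,q)$ be a gate. After restricting, we shall find sets $B_u$ of the required measure and curves $p',q'$ at distance at least $L$ with the following property.

> (†) For each $y$, the set $\{u\in A:y\in uB_u\}$ splits into $O(\lambda)$ classes, such that $u^{-1}u'\in R(p',q')$ whenever $u,u'$ are in the same class.

Lemma 2.1 then finishes the proof. If $|R(p',q')|\le Q$, take $a$ to be any curve. Otherwise take $a$ to be the axis fixed by $R(p',q')$.

Write $(y|y')=(y,y')_o$, $t(x,x')=(x,x')_p$ and $s(u)=d_S(o,up)$. The gate conditions and hyperbolicity give $(u^{-1},x)_p\le11M$. Consequently
$$|(ux|ux')-s(u)-t(x,x')|\le e\qquad(u\in A,\ x,x'\in B). \tag{7}$$
Also, $u$ maps the point of $[p,x]$ at distance $r$ from $p$ to within $O(e)$ of $[o,ux]$, at distance $s(u)+r+O(e)$ from $o$.

Define
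$$H(y,r)=\{y'\in G:(y|y')\ge r\},\qquad f_y(r)=\mu(H(y,r)),\qquad\theta=\lambda^{-2}.$$
Call $r\in\frac12\mathbb Z$ a *drop* of $y$ if
$$f_y(r-2L)\ge\theta2^{-\lambda}\qquad\text{and}\qquad f_y(r+2L)\le\tfrac12f_y(r-2L).$$
The function $f_y$ is non-increasing and at most 1, so each $y$ has $O(\lambda)$ drops.

Finally, put
$$B(x_0,r)=\{x\in B:t(x,x_0)\ge r\},\qquad\psi(r)=\max_{x_0\in B}\nu(B(x_0,r)).$$
The function $\psi$ is non-increasing, equals 1 at 0, and is eventually 0.

**Case 1: $\psi(r)-\psi(r+L)\ge\theta$ for some integer $r\ge0$.**

Let $B_0=B(x_0,r)$ have measure $\psi(r)$. Call $x\in B_0$ *$u$-bad* if $s(u)+r$ is not a drop of $ux$. We claim that
$$t(x,x')\ge r+2L-2e\qquad\text{whenever $x,x'$ are both $u$-bad.} \tag{8}$$
Put $s=s(u)$ and $H=H(ux_0,s+r-2e)$. Then $uB_0\subset H$, so $\mu(H)\ge\theta2^{-\lambda}$. For $x\in B_0$, (7) and hyperbolicity give
$$H(ux,s+r+2L)\subset H\subset H(ux,s+r-2L).$$
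If $x$ is $u$-bad, the first set therefore has more than half the mass of $H$. Two such sets intersect, so $(ux|ux')\ge s+r+2L-e$. This proves (8).

Suppose that for every $u$ the $u$-bad set has measure at most $\nu(B_0)/\lambda$. Then restrict to $B_0$, and let $B_u$ be the complement of the $u$-bad set.

Otherwise, let $B_1$ be one bad set of measure greater than $\nu(B_0)/\lambda$. Choose $x_1\in B_1$ and put $B_2=B_0\setminus B(x_1,r+L)$. Then $\nu(B_2)\ge\theta$. By (8), $B_1\subset B(x_1,r+2L-2e)$. By (8) again and hyperbolicity, no $u$ has bad points in both $B_1$ and $B_2$. So we can restrict $\sigma$ to a set of measure at least $1/2$, and $\nu$ to $B_1$ or $B_2$, so that no bad points remain. Take $B_u=B$.

In either situation, $y\in uB_u$ implies that $s(u)+r$ is a drop of $y$. So, for fixed $y$, the integer $s(u)$ takes $O(\lambda)$ values. The points $up$ and $uq$ lie within $O(e)$ of $[o,y]$, at distances $s(u)$ and $s(u)+d_S(p,q)+O(e)$ from $o$. If $s(u)=s(u')$, then $u^{-1}u'$ therefore moves $p$ and $q$ by $O(e)$, which is at most $L/Q$. This proves (†) with $(p',q')=(p,q)$.

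**Case 2: $\psi(r)-\psi(r+L)<\theta$ for all integers $r\ge0$.**

Let $n=\lceil3\lambda\rceil$. For $0\le j\le n$, let $r_j$ be the least nonnegative multiple of $L$ with $\psi(r_j)\le1-10j\theta$. Then $\psi(r_j)>1-(10j+1)\theta$. In particular $r_{j+1}-r_j\ge9L$, and $\psi(r_n)>1/2$ for large $\lambda$.

Choose $x_0$ attaining $\psi(r_n)$. For $r\le r_n$, a set attaining $\psi(r)$ meets $B(x_0,r_n)$, so it is contained in $B(x_0,r-L)$. Hence, for $j<n$, the set
$$B_j=\{x\in B:r_j+L\le t(x,x_0)<r_{j+1}-L\}$$
has measure at least $\psi(r_j+2L)-\psi(r_{j+1}-L)\ge6\theta$.

For each $u$, the sets $H(ux_0,s(u)+r_j)$ with $0\le j\le n-1$ are nested and contain $uB(x_0,r_n)$. Their masses are thus at least $2^{-\lambda-1}>(2/3)^{n-1}$. So there is $j\le n-2$ such that the sets
$$H_u^-=H(ux_0,s(u)+r_j),\qquad H_u^+=H(ux_0,s(u)+r_{j+1})$$
satisfy $\mu(H_u^+)>\frac23\mu(H_u^-)$. Restrict $\sigma$ so that $j$ is constant, restrict $\nu$ to $B_j$, and take $B_u=B_j$. Let $p',q'$ be the points of $[p,x_0]$ at distances $r_j,r_{j+1}$ from $p$. Put $\ell=r_{j+1}-r_j$.

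Suppose $y\in uB_j$, and put $\rho=(y|ux_0)$. By (7),
$$s(u)+r_j+L-e\le\rho\le s(u)+r_{j+1}-L+e.$$
Hyperbolicity now gives
$$H_u^+\subset H(y,\rho-2e)\subset H_u^-,\qquad H(y,\rho+2e)\subset H_u^-\setminus H_u^+. \tag{9}$$
So $\rho$ is a drop of $y$, and it takes $O(\lambda)$ values for fixed $y$. Given $\rho$, the number $s(u)$ lies in an interval of length $\ell$. Divide that interval into $2Q$ equal parts, and classify $u$ by $\rho$ and by the part containing $s(u)$.

Let $u,u'$ be in the same class. By (9), both $H_u^+$ and $H_{u'}^+$ carry more than two thirds of the mass of $H(y,\rho-2e)$. So they intersect, and
$$(ux_0|u'x_0)\ge\min\{s(u),s(u')\}+r_{j+1}-e.$$
The geodesics $[o,ux_0]$ and $[o,u'x_0]$ fellow-travel up to this distance. Therefore both $d_S(up',u'p')$ and $d_S(uq',u'q')$ are at most
$$|s(u)-s(u')|+O(e)\le\frac{\ell}{2Q}+O(e)\le\frac\ell Q.$$
This proves (†). ∎

*Proof of Proposition 3.1.* Apply Lemma 3.2. Then apply Lemma 3.3 as long as it produces a larger active domain, which happens at most $\xi$ times. If we reach a gate, apply Lemma 3.4. ∎

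## 4. The inverse theorem

The surface $S$ may again be disconnected.

**Proposition 4.1.** Let $\lambda$ be sufficiently large in terms of $S$. Let $A,B\subset G$ be finite and nonempty, with $|A|\le2^\lambda$. Then there exist

- sets $A'\subset A$ and $B'\subset B$, each of density at least $\lambda^{-C}$,
- sets $B_u\subset B'$ for $u\in A'$, with $|B_u|\ge|B'|/2$,
- a system $\mathbf a$,

such that for every $y\in G$, the set $\{u\in A':y\in uB_u\}$ meets at most $\lambda^C$ left cosets of $Z(\mathbf a)$.

*Proof.* Let $C_1$ serve as the exponent in Proposition 3.1 for all non-annular domains of $S$. Put $\lambda_k=\lambda^{(C_1+1)^{\xi-k}}$ for $1\le k\le\xi$. Then
$$\prod_{k<i\le\xi}\lambda_i^{-C_1}=\lambda/\lambda_k. \tag{10}$$

Start with $A_0=A$ and $B_0=B$. We construct disjoint axes $a_1,a_2,\dots$, nested sets $A_k$ and $B_k$, and sets $B_u^{(k)}\subset B_k$. At every stage, each non-annular support will be a component of the complement of the curves chosen so far.

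Suppose that $\{a_1,\dots,a_{k-1}\}$ is not complete. Choose a complementary component $Y$ that is neither a pair of pants nor one of the supports. Fix left and right coset representatives for $\operatorname{Stab}(Y)$. Write $u=r\,u_Y$ and $x=x_Y\,t$, where $r,t$ are representatives and $u_Y,x_Y\in\operatorname{Stab}(Y)$. Let $\bar u,\bar x\in\operatorname{Mod}(Y)$ be the restrictions of $u_Y,x_Y$.

Push the uniform measures on $A_{k-1}$ and $B_{k-1}$ forward under $u\mapsto\bar u$ and $x\mapsto\bar x$. Apply Proposition 3.1 in $\operatorname{Mod}(Y)$ with parameter $\lambda_k$, and take preimages. This gives:

- an axis $a_k$ in $Y$;
- sets $A_k\subset A_{k-1}$ and $B_k\subset B_{k-1}$ of density at least $\lambda_k^{-C_1}$;
- sets $B_u^{(k)}\subset B_k$ with $|B_k\setminus B_u^{(k)}|\le|B_k|/\lambda_k$.

The domain $uY$ determines $r$. Together with $y=ux$ it then determines $u_Yx_Y$, because $r^{-1}y=(u_Yx_Y)t$. So it determines $\bar u\bar x$. Hence, given $y$ and $uY$, the axis $ua_k=r(\bar ua_k)$ takes at most $\lambda_k^{C_1}$ values among those $u\in A_k$ with $y\in uB_u^{(k)}$. In turn, $uY$ is determined up to $O(1)$ choices by $ua_1,\dots,ua_{k-1}$.

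After $m\le\xi$ steps we have a complete system $\mathbf a$. Put $A'=A_m$, $B'=B_m$ and $B_u=\bigcap_kB_u^{(k)}$. By (10), $|B'\setminus B_u^{(k)}|\le|B'|/\lambda$ for each $k$. So $|B_u|\ge|B'|/2$.

For fixed $y$, the tuple $(ua_1,\dots,ua_m)$ takes $\lambda^{O(1)}$ values among those $u\in A'$ with $y\in uB_u$. Lemma 2.2(c) completes the proof. ∎

The system $\mathbf a$ depends on $A$. The next lemma lets us replace it with a system that does not.

**Lemma 4.2.** Let $B\subset G$ be finite and nonempty, and let $0<\varepsilon<1$. There are a subset $B^*\subset B$ with $|B^*|\ge\varepsilon^\xi|B|$ and a system $\mathbf b$ with the following property. For each axis $a\notin\mathbf b$ there is a set $I_a$ of $O(\varepsilon^{-\xi-1})$ integers such that $h_a(x)\in I_a$ for all but at most $\varepsilon|B^*|$ elements $x\in B^*$.

*Proof.* Let $C_0$ bound the number of level sets in Lemma 2.2(d). For each axis $a$, let $I_a$ consist of the values that $h_a$ takes at least $\varepsilon^{\xi+1}|B|/C_0$ times on $B$. Call $x\in B$ *$a$-rare* if $h_a(x)\notin I_a$. If $a\ne b$ are not disjoint, then fewer than $\varepsilon^{\xi+1}|B|$ points are both $a$-rare and $b$-rare.

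Start with $B^*=B$ and $\mathbf b=\emptyset$. Whenever some $a\notin\mathbf b$ has more than $\varepsilon|B^*|$ rare points in $B^*$, replace $B^*$ by the set of those points and add $a$ to $\mathbf b$.

After $k\le\xi+1$ steps, at least $\varepsilon^{\xi+1}|B|$ points are rare for all $k$ chosen axes. So these axes are pairwise disjoint. The process therefore stops after at most $\xi$ steps. ∎

*Proof of Theorem B.* Let $\lambda$ be a large integer, chosen below in terms of $K$. Let $C_2$ be the exponent in Proposition 4.1. Apply Lemma 4.2 to $B$ with $\varepsilon=\lambda^{-C_2}/(4\xi)$, and put $Z=Z(\mathbf b)$.

Suppose first that $|AB|\le K|B|$, that $1\le|A|\le2^\lambda$, and that the elements of $A$ lie in distinct left cosets of $Z$. Apply Proposition 4.1 to $A$ and $B^*$. Delete from each $B_u$ the points $x$ with $h_a(x)\notin I_a$ for some $a\in\mathbf a\setminus\mathbf b$. This deletes at most $\xi\varepsilon|B^*|\le|B'|/4$ points. So at least $\lambda^{-O(1)}|A||B|$ pairs $(u,x)$ remain, with $u\in A'$ and $x\in B_u$.

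Fix $y$. Among the remaining pairs with $ux=y$, the element $u$ lies in at most $\lambda^{C_2}$ cosets of $Z(\mathbf a)$. Fix one such pair $(u,x)$, and let $(ug,x')$ be another with $g\in Z(\mathbf a)$. Then $x=gx'$, so Lemma 2.2(b) gives
$$k_a(g)=h_a(x)-h_a(x')+O(1).$$
For $a\in\mathbf a\setminus\mathbf b$ we have $h_a(x')\in I_a$. So there are $\lambda^{O(1)}$ possibilities for $g$ modulo $Z(\mathbf a\cap\mathbf b)$. Since $Z(\mathbf a\cap\mathbf b)\le Z$, each possibility gives at most one element $ug\in A$.

Thus every $y$ comes from at most $\lambda^{O(1)}$ remaining pairs. It follows that $|AB|\ge\lambda^{-C_3}|A||B|$ for some $C_3=C_3(S)$. Hence $|A|\le K\lambda^{C_3}$.

Choose $\lambda=O(\log K)$ large enough that $K\lambda^{C_3}<2^\lambda$. Let $A$ now be any finite set with $|AB|\le K|B|$. If it met more than $K\lambda^{C_3}$ cosets of $Z$, then a subset consisting of $\lfloor K\lambda^{C_3}\rfloor+1$ coset representatives would contradict the bound just proved. ∎

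We use the theorem in the following form.

**Corollary 4.3.** For each finite nonempty $B\subset G$ and each real $N\ge1$, there is a system $\mathbf b$ such that every finite $A$ meeting at least $N$ left cosets of $Z(\mathbf b)$ satisfies
$$|AB|\ge\frac{cN}{\log^C(2N)}\,|B|.$$

*Proof.* Put $K=N/(2C\log^C(2N))$, with $C\ge1$ from Theorem B. If $K\ge2$, apply that theorem, whose proof gives $Z=Z(\mathbf b)$. If $K<2$, use $|AB|\ge|B|$. ∎

## 5. Expansion and the lower bounds

Let $U$, $\Gamma$ and $d$ be as in Theorem C. Hypothesis $(*)$ enters through one observation.

**Lemma 5.1.** If $1\ne z\in\Gamma\cap Z(\mathbf b)$, then $k_a(z)\ne0$ for some $a\in\mathbf b$ with infinite $\Gamma$-orbit.

*Proof.* Otherwise $z$ has finitely many $\Gamma$-conjugates, by Lemma 2.2(a). Its centraliser then has finite index in $\Gamma$, and the centre of this centraliser contains the infinite group $\langle z\rangle$. ∎

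*Proof of Theorem C(1).* Take $\mathbf b$ from Corollary 4.3 with $N=|U|^{1/(d+1)}$, and put $Z=Z(\mathbf b)$. Starting with $g_0=1$, we choose elements $g_i\in U^\xi$ so that the groups
$$Z_i=\Gamma\cap\bigcap_{j\le i}g_jZg_j^{-1}$$
have strictly decreasing rank.

Suppose $1\ne z\in Z_i$, and take $a$ from Lemma 5.1. The finite sets $(U^{-1})^ja$ increase with $j$. They increase strictly, since otherwise one of them would be $\Gamma$-invariant. So $|(U^{-1})^\xi a|\ge\xi+1>|\mathbf b|$. Hence there is $g_{i+1}\in U^\xi$ with $a\notin g_{i+1}\mathbf b$.

By Lemma 2.2(e), no nonzero power of $z$ lies in $Z(g_{i+1}\mathbf b)=g_{i+1}Zg_{i+1}^{-1}$. So the rank drops, and $Z_k=\{1\}$ for some $k\le d$.

The map $u\mapsto(ug_0Z,\dots,ug_kZ)$ is therefore injective on $\Gamma$. So some $Ug_i$ meets at least $N$ cosets of $Z$. Since $Ug_i\subset U^{\xi+1}$, Corollary 4.3 gives the result. ∎

In $G_0$ we can move several axes at once, using one letter for each.

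**Lemma 5.2.** Suppose $\Gamma\le G_0$. Let $a_1,\dots,a_k$ be axes, none fixed by $\Gamma$, and let $\mathbf a$ be a system. Then some $g\in U^k$ satisfies $ga_j\notin\mathbf a$ for all $j$.

*Proof.* We first check that if $u\in G_0$ and $u^na=a$ with $n\ge1$, then $ua=a$. For curves this is (F7). Let $a$ have non-annular support $Y$. By (F7), $u$ fixes every curve of $\partial Y$. So $uY$ does not overlap $Y$, and $uY=Y$. The restriction of $u$ to $Y$ is either pseudo-Anosov with axis $a$ or of finite order. In the second case it fixes every curve of $Y$, by (F7). In both cases $ua=a$.

Also by (F7), the system $\mathbf a$ contains at most one axis from each $G_0$-orbit. So if $u\in G_0$ moves $a$, there is at most one $n$ with $u^na\in\mathbf a$.

We now use induction on $k$, the case $k=0$ being trivial. Choose $u\in U$ that moves $a_1$, and put $J=\{j:ua_j\ne a_j\}$. By induction, some $g'\in U^{k-|J|}$ works for all $j\notin J$. Every element $g'u^n$ also works for these indices.

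By the previous paragraph, applied to the system $g'^{-1}\mathbf a$, each $j\in J$ rules out at most one value of $n$. So some $n\in\{0,\dots,|J|\}$ works for all indices. ∎

*Proof of Theorem C(2).* By Corollary 4.3, it suffices to prove the following. For every system $\mathbf b$ there is $g\in U^d$ such that $Ag$ meets at least $c|A|$ left cosets of $Z(\mathbf b)$.

By Lemma 5.1, the homomorphisms $k_a$, for those $a\in\mathbf b$ with infinite $\Gamma$-orbit, are jointly injective on $\Gamma\cap Z(\mathbf b)$. This group is free abelian of rank at most $d$. So we can choose $a_1,\dots,a_k$ among these axes, with $k\le d$, such that $k_{a_1},\dots,k_{a_k}$ are already jointly injective on it.

Apply Lemma 4.2 to $A^{-1}$ with $\varepsilon=1/(2\xi)$, and call the resulting system $\mathbf a$. Lemma 5.2 gives $g\in U^d$ with $ga_j\notin\mathbf a$ for all $j$. Hence there is $A''\subset A$ with $|A''|\ge c|A|$ on which each function $u\mapsto h_{ga_j}(u^{-1})$ takes $O(1)$ values.

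Suppose $u,u'\in A''$ and $ugZ(\mathbf b)=u'gZ(\mathbf b)$. Then $u'=uz$ with $z\in\Gamma\cap Z(g\mathbf b)$, and $u^{-1}=zu'^{-1}$. For fixed $u$, Lemma 2.2(b) leaves $O(1)$ possibilities for the exponents $k_{ga_j}(z)$. These exponents determine $z$. So each coset contains $O(1)$ elements of $A''g$, as required. ∎

*Proof of the lower bounds in Theorem A.* Put $\omega(U)=\lim_n|U^n|^{1/n}$. Submultiplicativity gives $|U^n|\ge\omega(U)^n$ for all $n$. Also $|(U\cup\{1\})^n|\le(n+1)|U^n|$, so adding the identity does not change $\omega(U)$. It is therefore enough to bound $\omega(U)$ from below when $1\in U$.

Iterating Theorem C(1) gives
$$\omega(U)^{\xi+1}\ge\frac{c\,|U|^{1/(d+1)}}{\log^C(2|U|)}.$$
If $U\subset G_0$, iterating Theorem C(2) with $A=U$ gives
$$\omega(U)^{d+1}\ge\frac{c\,|U|}{\log^C(2|U|)}. \tag{11}$$
Since $d\le\xi$, the lower bounds in parts 2 and 3 follow.

For part 4, a right-angled Artin group embeds in some $G$ [CLM]. Replacing its standard generators by suitable powers gives an isomorphic subgroup of $G_0$. Its abelian subgroups have rank at most its dimension, so (11) applies.

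For part 1, note that the mapping class group of a connected surface of finite type is either finite or embeds in a group $G$ of the kind considered here. Indeed, one can glue one-holed tori to the boundary components [FM, Theorem 3.18], and replace a closed torus by a once-punctured torus. So $H$ has a subgroup $H_0$, of some finite index $m$, that embeds in some $G_0$.

We use a positive-word version of Schreier's argument (compare [Ke, WY]). Let $1\in U\subset H$, with $\Gamma=\langle U\rangle$ satisfying $(*)$. Then $\Gamma_0=\Gamma\cap H_0$ also satisfies $(*)$. Positive words in $U$ act transitively on the finite set $\Gamma_0\backslash\Gamma$. So for each coset $v$ there are $p_v,q_v\in U^{m-1}$ with $\Gamma_0p_v=v$ and $vq_v=\Gamma_0$. Take $p_{\Gamma_0}=1$.

The set $V=U^{2m-1}\cap\Gamma_0$ generates $\Gamma_0$, because the Schreier generators can be written as
$$p_vup_{vu}^{-1}=(p_vuq_{vu})(p_{vu}q_{vu})^{-1}.$$
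It contains each set $(U\cap v)q_v$, so $|V|\ge|U|/m$. Finally, $\omega(U)^{2m-1}\ge\omega(V)$. Applying (11) to $V$ gives
$$\beta(H)\ge\frac1{(2m-1)(\xi+1)}.\qquad∎$$

## 6. The upper bounds

Both examples extend Safin's example $\{a^i:|i|\le N\}\cup\{b\}$ in the free group.

Let $\gamma_1,\dots,\gamma_\xi$ be a pants decomposition. Choose curves $\gamma_i'$ such that $\gamma_i'$ crosses $\gamma_i$ and misses every other $\gamma_j$.

Suppose a subgroup contains, for each $i$, a nonzero power of the twist about $\gamma_i$ and a nonzero power of the twist about some curve crossing $\gamma_i$. Then it satisfies $(*)$. Indeed, an element centralising a finite-index subgroup fixes all these curves. They fill $S$, so only finitely many mapping classes fix them all.

### 6.1 The group $G_0$ and products of free groups

Let $a_i,b_i\in G_0$ be nonzero powers of $T_{\gamma_i},T_{\gamma_i'}$. Put
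$$U_N=\{a_1^{n_1}\cdots a_\xi^{n_\xi}:|n_i|\le N\}\cup\{b_1^{\pm1},\dots,b_\xi^{\pm1}\}.$$
Call the letters in the first set *box letters*.

Consider a word of length $n$ with $j$ box letters. Fix the positions and values of the other letters, for which there are $O_n(1)$ choices. Powers of $a_i$ commute with every letter except $b_i^{\pm1}$, so they can be collected between successive occurrences of those letters. The value of the word is then determined by $P$ integers in $[-nN,nN]$, where
$$P\le\min\{\xi j,\ \xi+n-j\}\le\frac{\xi(n+\xi)}{\xi+1}.$$
Hence $|U_N^n|=O_n\big(N^{\xi(n+\xi)/(\xi+1)}\big)$, while $|U_N|\ge N^\xi$. Letting $N\to\infty$ and then $n\to\infty$ in (1) gives $\beta\le1/(\xi+1)$.

This completes part 3 of Theorem A. The same count, with $a_i,b_i$ free generators of the $i$th factor of $(F_2)^d$, completes part 4.

### 6.2 The full mapping class group

Let $S$ be connected, of genus $g$ with $p$ punctures. If $\xi+1\le110$, the required bound follows from $\beta(G)\le\beta(G_0)$. So assume $\xi+1>110$, and put
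$$k=\Big\lfloor\tfrac12\max\{g,\lfloor p/2\rfloor\}\Big\rfloor.$$
Then $\xi+1\le10k+4$. Hence $k\ge11$ and $1/k^2\le110/(\xi+1)^2$. It remains to show that $\beta(G)\le1/k^2$.

Choose the pants decomposition so that every permutation of $\gamma_1,\dots,\gamma_{2k}$ is realised by a mapping class. For this, take these curves either to have connected complement or to bound disjoint twice-punctured discs. For $1\le i<2k$, let $s_i$ exchange $\gamma_i$ and $\gamma_{i+1}$ and fix the others among these $2k$ curves.

Let $U_N$ consist of the box
$$\Big\{\prod_{k<j\le2k}T_{\gamma_j}^{n_j}:|n_j|\le N\Big\}$$
together with the following elements and their inverses:

- the elements $s_i$;
- the twist $T_{\gamma_1'}$;
- the twists $T_{\gamma_j}$ and $T_{\gamma_j'}$ for $j>2k$.

Conjugating by words in the $s_i$ shows that $\langle U_N\rangle$ satisfies the criterion above for $(*)$.

Again fix the positions and values of the non-box letters in a word of length $n$. Draw $2k$ strands along the word, in positions $1,\dots,2k$. At a letter $s_i^{\pm1}$, exchange the strands in positions $i$ and $i+1$. At a letter $T_{\gamma_1'}^{\pm1}$, cut the strand in position 1. Regard each factor $T_{\gamma_j}^{n_j}$ of a box letter as lying on the strand in position $j$.

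By the relation $fT_\gamma f^{-1}=T_{f\gamma}$, these factors slide along uncut pieces of strands. So the value of the word is determined by one integer in $[-nN,nN]$ for each piece that visits a position greater than $k$.

Apart from the $2k$ initial pieces, every piece starts in position 1. Such a piece needs at least $k$ upward moves to reach a position greater than $k$. Each letter moves at most one strand upward. So at most $2k+n/k$ pieces contribute, and
$$|U_N^n|=O_n\big(N^{2k+n/k}\big),\qquad|U_N|\ge N^k.$$
Letting $N\to\infty$ and then $n\to\infty$ in (1) gives $\beta\le1/k^2$. This completes the proof of Theorem A. ∎
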